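\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\de}{\,\mathrm{d}}

\title[Self-similar solutions with time-dependent tails: a short proof]{Self-similar solutions to coagulation equations\\ with time-dependent tails: a short proof\\ for homogeneity smaller than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonacini, Niethammer and Vel\'azquez showed that Smoluchowski's coagulation equation has a one-parameter family of self-similar solutions with finite mass and time-dependent tails when the rate kernel is homogeneous of degree $\gamma<1$ and $K(x,1)\sim x^{\gamma-1}$ as $x\to0$. We give a short, self-contained proof of their theorem. The unknown is the logarithmic derivative of the tail mass of the profile. One estimate on the mass flux, valid on the whole half-line, shows that an explicit map preserves the set of functions lying between two explicit barriers. Schauder's theorem then gives a solution, whose positivity and behaviour at zero and at infinity are read off from the barriers.
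\end{abstract}

\maketitle


\section{Introduction} \label{sect:intro}

Consider a dilute population of clusters in which two clusters of masses $x$ and $y$ merge at rate $K(x,y)$. In the mean-field description due to Smoluchowski \cite{Smo16}, the number density $f(x,t)$ evolves according to
\begin{equation} \label{eq:smol}
\partial_t f(x,t) = \frac12\int_0^x K(x-y,y)f(x-y,t)f(y,t)\de y - f(x,t)\int_0^\infty K(x,y)f(y,t)\de y\,.
\end{equation}
Background on this model can be found in \cite{LM04}. The present paper concerns kernels which are homogeneous of degree $\gamma<1$ and for which
\begin{equation} \label{kernel0}
K(x,1)\sim x^{-a} \quad\text{as }x\to0, \qquad a=1-\gamma\,.
\end{equation}
The model example is $K(x,y)=yx^{-a}+xy^{-a}$. Such kernels grow linearly in the mass of the larger cluster, and were studied formally in \cite{vD87,vDE88}.

Solutions of finite mass are expected to be described at large times by self-similar solutions
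\begin{equation} \label{selfsim}
f_S(x,t)=\frac{1}{s(t)^2}\Phi\Bigl(\frac{x}{s(t)}\Bigr)\,.
\end{equation}
For the kernels $2$, $x+y$ and $xy$, the self-similar solutions and their domains of attraction were determined in \cite{MP04}. For wide classes of other kernels with $\gamma<1$, profiles of finite mass were constructed in \cite{EMR05,FL05}, and profiles with infinite mass and algebraic tails in \cite{NV13,NTV16}. The kernels in \cite{NTV16} are comparable to $x^{-a}y^b+x^by^{-a}$ with $b<1$, while \eqref{kernel0} corresponds to the endpoint $b=1$.

This endpoint was treated by Bonacini, Niethammer and Vel\'azquez \cite{BNV18}, following their work \cite{BNV19} on kernels of homogeneity one. For every small $\rho>0$ they found a positive profile of finite mass decaying like $\xi^{-2-\rho}$. Their proof, which is the only one known to us, uses two approximations of the equation, glued at the edge of a transition layer. A contraction argument yields a solution whose sign is not yet known. An iteration then gives positivity and decay near the origin, and a second iteration, on difference quotients, gives the regularity needed to identify the tail. Our aim is to prove the same theorem with one fixed point argument on the whole half-line, from which all these properties follow directly.

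\subsection*{Self-similar solutions}
Throughout the paper $\gamma\in(-\infty,1)$ and $a=1-\gamma>0$. The hypotheses on the kernel are
\begin{gather}
K\in C((0,\infty)^2), \qquad K(x,y)=K(y,x)\geq0, \label{kernel1}\\
K(\alpha x,\alpha y)=\alpha^\gamma K(x,y) \qquad\text{for all }x,y,\alpha>0, \label{kernel2}\\
|x^aK(x,1)-1|\leq K_0x^\delta \qquad\text{for all }x\in(0,1], \label{kernel3}
\end{gather}
with $K_0>0$ and $0<\delta<\min\{1,a\}$. The upper bound on $\delta$ is no restriction, since \eqref{kernel3} remains true when $\delta$ is decreased. These are the hypotheses of \cite{BNV18}, where \eqref{kernel3} is required on $(0,2)$.

For $\Phi\geq0$ we denote the mass flux through the size $\xi>0$ by
\begin{equation} \label{flux}
J[\Phi](\xi):=\int_0^\xi\int_{\xi-\eta}^\infty K(\eta,\zeta)\,\eta\,\Phi(\eta)\Phi(\zeta)\de\zeta\de\eta\,,
\end{equation}
and we put $M(\Phi):=\int_0^\infty\xi\Phi(\xi)\de\xi$ and $M_\gamma(\Phi):=\int_0^\infty\xi^\gamma\Phi(\xi)\de\xi$. The conservative form of \eqref{eq:smol} is $\partial_t(xf)+\partial_xJ[f]=0$. The function \eqref{selfsim} with $s(t)=(at)^{1/a}$ solves it if $\xi^2\Phi=J[\Phi]$. As in \cite{BNV18}, we therefore study the normalized problem
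\begin{equation} \label{problem}
\xi^2\Phi(\xi)=J[\Phi](\xi)\quad\text{for all }\xi>0, \qquad M(\Phi)=1, \qquad M_\gamma(\Phi)=\frac{\rho}{1+\rho}\,.
\end{equation}

\subsection*{Main result}
We prove \cite[Theorem~1.1]{BNV18} in the following quantitative form.

\begin{theorem} \label{thm:exist}
Let $K$ satisfy \eqref{kernel1}--\eqref{kernel3}. There are positive constants $\rho_*$, $c_1$, $c_2$, $C$, depending only on $a$, $\delta$ and $K_0$, such that for each $\rho\in(0,\rho_*)$ problem \eqref{problem} has a positive, continuous solution $\Phi_\rho$ with
\begin{align}
\frac{c_1\rho}{\xi^2}e^{-\frac2a\xi^{-a}}\leq\Phi_\rho(\xi)&\leq\frac{c_2\rho}{\xi^2}e^{-\frac1{2a}\xi^{-a}} &&\text{for }0<\xi\leq1, \label{asymp1}\\
\Bigl|\Phi_\rho(\xi)-\frac{k_\rho\rho}{\xi^{2+\rho}}\Bigr|&\leq\frac{C\rho}{\xi^{2+\rho+\delta}} &&\text{for }\xi\geq1, \label{asymp2}
\end{align}
where $k_\rho>0$ is a constant satisfying $|k_\rho-1|\leq C\rho$.
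\end{theorem}

By \eqref{asymp2}, $f_S(x,t)\sim k_\rho\rho\,(at)^{\rho/a}x^{-2-\rho}$ as $x\to\infty$, so the amplitude of the tail depends on time. The statement in \cite{BNV18} has the remainder $o(\xi^{-2-\rho})$ in \eqref{asymp2}, and $k_\rho\to1$ as $\rho\to0$. The contraction used there also gives uniqueness within an auxiliary function space. That is not part of the theorem, and we do not address it.

Several ingredients of our proof come from earlier work. The two leading contributions to the flux at infinity, and with them the value of $M_\gamma$ in \eqref{problem}, were identified in \cite[Section~2]{BNV18}. The exponential in our map \eqref{T} is a counterpart of the integrating factor used there near the origin. In homogeneity one, the flux was approximated in \cite{BNV19} by the product of the masses below and above $\xi$, with an additive remainder. Writing a function with a power tail as in \eqref{profile} goes back to Karamata \cite[Section~1.3]{BGT87}, and solving for a logarithmic derivative is a familiar way to construct regularly varying solutions of differential equations \cite{Mar00}. Our contribution is to treat the error in a product approximation of the flux as a \emph{factor}, and to control this factor for all sizes at once (Lemma~\ref{lem:flux}). The only result we quote, beyond basic real analysis, is Schauder's theorem.

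Section~\ref{sect:heuristics} motivates the construction. Section~\ref{sect:fixedpoint} contains the fixed point argument (Theorem~\ref{thm:fixedpoint}), which rests on three lemmas proved in Section~\ref{sect:estimates}. The bounds \eqref{asymp1} and \eqref{asymp2} are deduced in Section~\ref{sect:decay}.


\section{Heuristics} \label{sect:heuristics}

This section is motivation only. Given a positive profile $\Phi$, consider
\[
G(\xi)=\int_\xi^\infty\zeta\Phi(\zeta)\de\zeta\,, \qquad
m(\xi)=\int_0^\xi\eta^\gamma\Phi(\eta)\de\eta\,, \qquad
q(\xi)=-\frac{\xi G'(\xi)}{G(\xi)}=\frac{\xi^2\Phi(\xi)}{G(\xi)}\,.
\]
The flux through a large size $\xi$ is mostly due to mergers of a cluster of moderate size $\eta$ with a much larger one of size $\zeta$, which occur at rate $K\approx\zeta\eta^{-a}$. If $\zeta>\xi$, the mass $\eta$ crosses the level $\xi$. If $\xi-\eta<\zeta<\xi$, the whole mass $\eta+\zeta\approx\xi$ does. Adding the two contributions gives
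\[
J[\Phi]\approx mG+m\,\xi^2\Phi=(1+q)\,mG\,.
\]
A tail $\xi^{-2-\rho}$ corresponds to $q(\infty)=\rho$. The equation $qG=J[\Phi]$ then forces $\rho=(1+\rho)M_\gamma(\Phi)$, which is the last condition in \eqref{problem}.

Now set $\theta=J[\Phi]/(mG)$. Problem \eqref{problem} says that $q=\theta m$, where
\[
(\ln G)'=-\frac q\xi\,,\quad G(0)=1, \qquad\qquad
(\ln m)'=\frac{\theta G}{\xi^{1+a}}\,,\quad m(\infty)=\frac{\rho}{1+\rho}\,.
\]
Starting from $q$, we integrate the first equation from the origin, compute $\theta$, integrate the second equation from infinity, and take $\theta m$ as the new $q$. If $\rho$ is small, we expect $\theta\approx1$ everywhere and $G\approx1$ on bounded intervals. The result is then close to $\rho\, e^{-\xi^{-a}/a}$, whatever $q$ we started from.


\section{Existence of self-similar profiles via fixed point} \label{sect:fixedpoint}

\subsection*{Definition of the barriers}
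Let $0<\rho\leq\frac12$. The letter $C$, and the constants implicit in the notation $O(\cdot)$, depend only on $a$, $\delta$ and $K_0$. With $w(\xi):=(1+\xi)^{-\delta}$ and $s_+:=\max\{s,0\}$, we define
\begin{equation} \label{barriers}
q_-(\xi):=\rho\bigl(1-\tfrac14w(\xi)\bigr)e^{-\frac2a\xi^{-a}}, \qquad
q_+(\xi):=\rho\bigl(1+\tfrac14w(\xi)\bigr)e^{-\frac1{2a}(\xi^{-a}-1)_+}.
\end{equation}
Then $q_-\leq q_+$, and both functions extend continuously to the compact interval $[0,\infty]$, with the values $0$ at $0$ and $\rho$ at $\infty$. Hence
\[
X_\rho:=\bigl\{q\in C([0,\infty]) \,:\, q_-\leq q\leq q_+\bigr\}
\]
is a nonempty, closed and convex subset of $C([0,\infty])$ with the supremum norm. Every $q\in X_\rho$ satisfies
\begin{equation} \label{qbound}
0<q(\xi)\leq2\rho\leq1, \qquad q(\xi)\leq C\rho\,\xi^{2+a} \qquad\text{for }0<\xi<\infty.
\end{equation}
To $q\in X_\rho$ we associate the functions
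\begin{equation} \label{profile}
G(\xi):=\exp\Bigl(-\int_0^\xi\frac{q(\eta)}{\eta}\de\eta\Bigr), \qquad
\Phi(\xi):=\frac{q(\xi)G(\xi)}{\xi^2}\,, \qquad
m(\xi):=\int_0^\xi\eta^\gamma\Phi(\eta)\de\eta\,.
\end{equation}
By \eqref{qbound} they are finite, positive and continuous on $(0,\infty)$, and $M_\gamma(\Phi)<\infty$. Moreover $G'=-\xi\Phi$, $G(0)=1$, and $G(\infty)=0$ because $q(\infty)>0$. Thus
\begin{equation} \label{mass}
G(\xi)=\int_\xi^\infty\zeta\Phi(\zeta)\de\zeta\,, \qquad M(\Phi)=1\,.
\end{equation}

\subsection*{Factorization of the equation}
Let $\kappa(s):=s^aK(s,1)$. By \eqref{kernel2} and \eqref{kernel3},
\begin{equation} \label{kappa}
K(\eta,\zeta)=\zeta\eta^{-a}\kappa(\eta/\zeta), \qquad |\kappa(s)-1|\leq K_0s^\delta \quad\text{for }0<s\leq1.
\end{equation}
Up to a null set, the domain of integration in \eqref{flux} is the union of the rectangle $\{\eta<\xi<\zeta\}$ and the triangle $\{\eta,\zeta<\xi<\eta+\zeta\}$. The triangle and the kernel are symmetric in $(\eta,\zeta)$. We may therefore integrate only over the half of the triangle where $\eta<\zeta$, if we replace the factor $\eta$ by $\eta+\zeta$. Using \eqref{kappa} we obtain, for any measurable $\Phi\geq0$,
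\begin{equation} \label{fluxW}
J[\Phi](\xi)=\int_0^\xi\eta^\gamma\Phi(\eta)\,W(\xi,\eta)\de\eta\,,
\end{equation}
where $W=W_1+W_2$ and, for $0<\eta<\xi$,
\begin{equation} \label{W}
\begin{split}
W_1(\xi,\eta)&:=\int_\xi^\infty\kappa\Bigl(\frac\eta\zeta\Bigr)\zeta\Phi(\zeta)\de\zeta\,,\\
W_2(\xi,\eta)&:=\frac1\eta\int_{\max\{\eta,\,\xi-\eta\}}^\xi\kappa\Bigl(\frac\eta\zeta\Bigr)\Bigl(1+\frac\eta\zeta\Bigr)\zeta^2\Phi(\zeta)\de\zeta\,.
\end{split}
\end{equation}
In both integrals $\eta\leq\zeta$, and the second one is over an interval of length at most $\eta$. Consequently
\begin{equation} \label{Wbound}
0\leq W(\xi,\eta)\leq(1+K_0)\Bigl(M(\Phi)+2\sup_{\zeta>0}\zeta^2\Phi(\zeta)\Bigr).
\end{equation}

For $q\in X_\rho$, with $G$, $\Phi$, $m$ as in \eqref{profile}, we now set
\begin{equation} \label{theta}
\theta(\xi):=\frac{J[\Phi](\xi)}{m(\xi)G(\xi)}\,.
\end{equation}
This function is nonnegative, bounded (Lemma~\ref{lem:flux}) and continuous (Lemma~\ref{lem:compact}) on $(0,\infty)$. So we can define
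\begin{equation} \label{T}
T[q](\xi):=\theta(\xi)E(\xi), \qquad
E(\xi):=\frac{\rho}{1+\rho}\exp\Bigl(-\int_\xi^\infty\frac{\theta(\eta)G(\eta)}{\eta^{1+a}}\de\eta\Bigr).
\end{equation}

\begin{theorem}[Fixed point] \label{thm:fixedpoint}
There is $\rho_*\in(0,\frac12]$, depending only on $a$, $\delta$ and $K_0$, such that $T$ has a fixed point $q\in X_\rho$ for each $\rho\in(0,\rho_*)$. The associated function $\Phi$ is a positive, continuous solution to \eqref{problem}.
\end{theorem}

\begin{proof}
We use Schauder's theorem in the following form \cite[Corollary~11.2]{GT01}: a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact.

\medskip\noindent\textit{Step 1: invariance.}
By Lemma~\ref{lem:flux} and \eqref{Gbound} below, we can fix $\rho_*$ so that for all $\rho<\rho_*$ and $q\in X_\rho$
\begin{equation} \label{small}
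|\theta-(1+\rho)|\leq\tfrac14w, \qquad G(1)\geq\tfrac23\,.
\end{equation}
In particular $\frac34\leq\theta\leq2$. As $G$ decreases from $G(0)=1$, we get $0<\theta G\leq2$ on $(0,\infty)$ and $\theta G\geq\frac12$ on $(0,1]$. Therefore
\begin{equation} \label{exponent}
\frac1{2a}(\xi^{-a}-1)_+\leq\int_\xi^\infty\frac{\theta(\eta)G(\eta)}{\eta^{1+a}}\de\eta\leq\frac2a\xi^{-a}.
\end{equation}
By \eqref{small} we also have $1-\frac14w\leq\frac{\theta}{1+\rho}\leq1+\frac14w$. Inserting these bounds in \eqref{T} gives $q_-\leq T[q]\leq q_+$. Hence $T[q]$ extends continuously to $[0,\infty]$ and belongs to $X_\rho$.

\medskip\noindent\textit{Step 2: compactness and continuity.}
We have $0<E\leq1$ and $0<E'\leq2\xi^{-1-a}$. Together with Lemma~\ref{lem:compact}(i), this shows that $T(X_\rho)$ is equicontinuous at each point of $(0,\infty)$. It is also equicontinuous at $0$ and at $\infty$, since the two barriers are continuous and coincide there. By the Arzel\`a--Ascoli theorem, $T(X_\rho)$ is relatively compact.

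If $q_n\to q$ in $X_\rho$, then $T[q_n]\to T[q]$ pointwise, by Lemma~\ref{lem:compact}(ii) and dominated convergence in \eqref{T}. By equicontinuity the convergence is uniform. Thus $T$ is continuous, and it has a fixed point.

\medskip\noindent\textit{Step 3: the fixed point solves the problem.}
Let $q=T[q]=\theta E$. Then
\[
E'=\xi^{-1-a}\,\theta E\,G=\xi^{-1-a}qG=\xi^\gamma\Phi=m'.
\]
Both $m$ and, by \eqref{exponent}, $E$ tend to zero as $\xi\to0$, so $E=m$. It follows that
\[
\xi^2\Phi=qG=\theta mG=J[\Phi], \qquad M_\gamma(\Phi)=E(\infty)=\frac{\rho}{1+\rho}\,.
\]
Positivity, continuity and $M(\Phi)=1$ hold for the profile associated with any element of $X_\rho$.
\end{proof}


\section{Technical estimates} \label{sect:estimates}

In this section $\rho\in(0,\frac12]$ and $q\in X_\rho$ are arbitrary, and $G$, $\Phi$, $m$, $\theta$ are given by \eqref{profile} and \eqref{theta}. The first lemma records direct consequences of the barriers.

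\begin{lemma} \label{lem:prelim}
Let $r(\xi):=\frac{\rho}{1+\xi}-\frac{q(\xi)}{\xi}$. For all $\xi>0$,
\begin{gather}
|q(\xi)-\rho|\leq C\rho\,w(\xi), \qquad |r(\xi)|\leq C\rho\,(1+\xi)^{-1-\delta}, \label{qrho}\\
(1+\xi)^\rho G(\xi)=\exp\Bigl(\int_0^\xi r(\eta)\de\eta\Bigr)\in\bigl[e^{-C\rho},e^{C\rho}\bigr], \label{Gbound}\\
\int_0^\xi\Bigl(\frac\eta\xi\Bigr)^\delta\eta^\gamma\Phi(\eta)\de\eta\leq Cw(\xi)\,m(\xi). \label{moment}
\end{gather}
\end{lemma}

\begin{proof}
For $\xi\leq1$ we have $w\geq\frac12$, and \eqref{qrho} follows from \eqref{qbound}. For $\xi\geq1$ the barriers give
\[
\rho\bigl(1-\tfrac14w-\tfrac2a\xi^{-a}\bigr)\leq q\leq\rho\bigl(1+\tfrac14w\bigr),
\]
and $\xi^{-a}\leq\xi^{-\delta}\leq2w$. This proves the first bound in \eqref{qrho}, and the second follows from $|r|\leq\rho\xi^{-2}+|q-\rho|/\xi$. The identity in \eqref{Gbound} is the definition of $G$, and $\int_0^\infty|r|\de\eta\leq C\rho$ by \eqref{qrho}.

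For $\xi\leq1$ the bound \eqref{moment} holds because $\eta/\xi\leq1\leq2w(\xi)$. For $\xi\geq1$ it follows from $\xi^{-\delta}\leq2w(\xi)$ and the two inequalities
\[
\int_0^\infty\eta^{\delta+\gamma}\Phi\de\eta\leq\int_0^\infty\eta^{\delta-a-1}q\de\eta\leq C\rho, \qquad
m(\xi)\geq G(1)\int_0^1\eta^{-1-a}q_-\de\eta\geq\frac\rho C\,.
\]
The first one uses \eqref{qbound} and $\delta<a$, and the second one uses \eqref{Gbound}.
\end{proof}

The next lemma is the main estimate. It compares the flux with $mG$ in relative terms, so the rapid decay of $m$ at the origin plays no role in it.

\begin{lemma} \label{lem:flux}
For all $\xi>0$ one has $|\theta(\xi)-(1+\rho)|\leq C\rho\,w(\xi)$.
\end{lemma}

\begin{proof}
Let $0<\eta<\xi$ and $t:=\eta/\xi$. For $\zeta\geq\xi$ we have $\zeta^2\Phi(\zeta)=q(\zeta)G(\zeta)\leq2\rho G(\xi)$. Hence, by \eqref{mass} and \eqref{kappa},
\begin{equation} \label{W1}
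|W_1(\xi,\eta)-G(\xi)|\leq2K_0\rho\,G(\xi)\int_\xi^\infty\Bigl(\frac\eta\zeta\Bigr)^\delta\frac{\mathrm{d}\zeta}{\zeta}=\frac{2K_0}{\delta}\,\rho\,t^\delta G(\xi).
\end{equation}

Next, let $I:=(\max\{\eta,\xi-\eta\},\xi)$. By \eqref{W},
\[
\frac{W_2(\xi,\eta)}{\rho\,G(\xi)}=\frac1\eta\int_I\kappa\Bigl(\frac\eta\zeta\Bigr)\Bigl(1+\frac\eta\zeta\Bigr)\,\frac{q(\zeta)}{\rho}\,\frac{G(\zeta)}{G(\xi)}\de\zeta\,.
\]
Every $\zeta\in I$ satisfies $\zeta\geq\xi/2$, so that $\eta/\zeta\leq\min\{1,2t\}$ and $w(\zeta)\leq2w(\xi)$. By \eqref{kappa} and \eqref{qrho},
\[
\kappa\Bigl(\frac\eta\zeta\Bigr)\Bigl(1+\frac\eta\zeta\Bigr)=1+O(t^\delta), \qquad \frac{q(\zeta)}{\rho}=1+O(w(\xi)).
\]
Since $0<q\leq1$ and $\xi\leq\zeta+\eta$, we also have
\[
1\leq\frac{G(\zeta)}{G(\xi)}=\exp\Bigl(\int_\zeta^\xi\frac{q(s)}{s}\de s\Bigr)\leq\frac\xi\zeta\leq1+2t.
\]
Finally, $|I|/\eta$ lies in $[0,1]$ and equals $1$ when $t\leq\frac12$, so $|I|/\eta=1+O(t)$. As $t\leq t^\delta\leq1$ and $w\leq1$, we may multiply these estimates to get $W_2(\xi,\eta)=\rho\,G(\xi)\bigl(1+O(t^\delta+w(\xi))\bigr)$. Combined with \eqref{W1}, this gives
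\[
\Bigl|\frac{W(\xi,\eta)}{G(\xi)}-(1+\rho)\Bigr|\leq C\rho\Bigl(\Bigl(\frac\eta\xi\Bigr)^\delta+w(\xi)\Bigr).
\]
By \eqref{fluxW}, $\theta(\xi)$ is the average of $W(\xi,\eta)/G(\xi)$ with respect to the probability measure $\eta^\gamma\Phi(\eta)\de\eta/m(\xi)$ on $(0,\xi)$. The lemma now follows from \eqref{moment}.
\end{proof}

The last lemma supplies the qualitative properties required by Schauder's theorem.

\begin{lemma} \label{lem:compact}
Fix $\rho\in(0,\frac12]$.
\begin{enumerate}
\item[(i)] On each compact subinterval of $(0,\infty)$, the function $\theta$ is Lipschitz continuous, with a constant independent of $q\in X_\rho$.
\item[(ii)] If $q_n\to q$ in $X_\rho$, then the associated functions satisfy $G_n\to G$ and $\theta_n\to\theta$ pointwise on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{qbound}, the functions $\xi^\gamma\Phi$, $\xi\Phi$, $\xi^2\Phi$ and the numbers $M_\gamma(\Phi)$, $\int_0^\infty\eta^{\gamma-1}\Phi\de\eta$ are at most $C$. In particular $m$ and $G$ are bounded and Lipschitz, uniformly in $q$, and $W\leq C$ by \eqref{Wbound}.

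The integrands in \eqref{W}, including the prefactor $1/\eta$ in $W_2$, do not depend on $\xi$ and are at most $C/\eta$ for $\zeta\geq\eta$. The finite limits of integration are $1$-Lipschitz functions of $\xi$. Thus $|W(\xi',\eta)-W(\xi,\eta)|\leq C(\xi'-\xi)/\eta$ for $\eta<\xi<\xi'$, and \eqref{fluxW} gives
\[
|J[\Phi](\xi')-J[\Phi](\xi)|\leq C(\xi'-\xi)\int_0^\xi\eta^{\gamma-1}\Phi\de\eta+C\int_\xi^{\xi'}\eta^\gamma\Phi\de\eta\leq C(\xi'-\xi).
\]
So the numerator and the denominator in \eqref{theta} are bounded and Lipschitz, uniformly in $q$. By \eqref{Gbound}, the denominator is at least $C^{-1}(1+\xi)^{-2\rho}\int_0^\xi\eta^{-1-a}q_-\de\eta$, which is a positive continuous function independent of $q$. This proves (i).

(ii) Since $q_+(\eta)/\eta$ is integrable near $0$, dominated convergence gives $G_n\to G$, and hence $\Phi_n\to\Phi$, pointwise. By \eqref{Gbound},
\[
\Phi_n(\xi)\leq\Psi(\xi):=C\xi^{-2}(1+\xi)^{-\rho}q_+(\xi).
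\]
The quantities $M(\Psi)$, $M_\gamma(\Psi)$ and $\sup\xi^2\Psi$ are finite, so $J[\Psi](\xi)<\infty$ by \eqref{fluxW} and \eqref{Wbound}. Dominated convergence now gives $m_n\to m$ and $J[\Phi_n]\to J[\Phi]$ pointwise, and therefore $\theta_n\to\theta$.
\end{proof}


\section{Asymptotic decay of the solution at \texorpdfstring{$0$}{0} and at \texorpdfstring{$\infty$}{infinity}} \label{sect:decay}

The equation is no longer needed at this stage, as both asymptotic bounds follow from $q\in X_\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For $\rho\in(0,\rho_*)$, let $q$ be a fixed point given by Theorem~\ref{thm:fixedpoint}. Then $\Phi_\rho:=\xi^{-2}qG$ is a positive, continuous solution to \eqref{problem}.

For $\xi\leq1$ we have $\frac23\leq G\leq1$ by \eqref{small}, and so $\frac23q_-\leq\xi^2\Phi_\rho\leq q_+$. By \eqref{barriers} this gives \eqref{asymp1}, with $c_1=\frac12$ and $c_2=\frac54e^{1/(2a)}$.

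Let $r$ be as in Lemma~\ref{lem:prelim}, and set $k_\rho:=\exp\bigl(\int_0^\infty r\de\eta\bigr)$. Then $|k_\rho-1|\leq C\rho$ by \eqref{qrho}. For $\xi\geq1$, \eqref{Gbound} and \eqref{qrho} give
\[
\xi^{2+\rho}\Phi_\rho(\xi)=k_\rho\,q(\xi)\Bigl(\frac{\xi}{1+\xi}\Bigr)^\rho\exp\Bigl(-\int_\xi^\infty r(\eta)\de\eta\Bigr)=k_\rho\rho\,\bigl(1+O(\xi^{-\delta})\bigr),
\]
which is \eqref{asymp2}.
\end{proof}


\end{document}
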